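\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\vol}{vol}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\mathrm{d}}

\title{Higher Rigidity of Symmetric Spheres and the Lower Bound Theorem for All Face Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the centrally symmetric version of the algebraic $g$-conjecture is false. For $k=8$, $k=10$ and every $k\geq 12$, there is a centrally symmetric PL $k$-sphere none of whose Artinian reductions by antisymmetric parameters has the weak Lefschetz property, over any field. Thus Stanley's proof of the generalised lower bound theorem for centrally symmetric polytopes does not extend to spheres.

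We nevertheless prove that every centrally symmetric sphere has at least as many faces of each dimension as a symmetrically stacked sphere with the same number of vertices. Cruickshank, Jackson and Tanigawa conjectured this bound for all symmetric simplicial circuits. We prove it whenever the quotient of the circuit is homologically non-trivial in real projective space, and show that it can fail otherwise. The same method extends Barnette's lower bounds on all face numbers to arbitrary simplicial circuits, as these authors had also conjectured.

\medskip \noindent {\bf Keywords:} centrally symmetric sphere, Lefschetz property, affine stress, simplicial circuit, lower bound theorem
\end{abstract}

\section{Introduction}

Let $\cS$ be a triangulated $k$-sphere with $n$ vertices and $f_j$ faces of dimension $j$. Throughout the paper we put $d=k+1$. The numbers $h_i$ and $g_i$ are defined by
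\[
\sum_{i=0}^d h_iq^i=\sum_{i=0}^d f_{i-1}q^i(1-q)^{d-i},\qquad g_i=h_i-h_{i-1}.
\]
When $\cS$ bounds a convex polytope, Barnette \cite{Barnette} showed that each $f_j$ is at least the corresponding face number of a stacked sphere with $n$ vertices, and Stanley \cite{Stanley80} obtained the stronger inequalities $g_r\geq 0$ for $r\leq d/2$. Stanley's proof uses a graded algebra $A$ which is built from the coordinates of the vertices and has $\dim A_i=h_i$. Its key step is the \emph{Lefschetz property}: multiplication by a suitable linear form is an injection $A_{r-1}\to A_r$ for all $r\leq (d+1)/2$. The case $r=2$ is the infinitesimal rigidity of the $1$-skeleton, which Kalai \cite{Kalai} and Tay \cite{Tay} used to extend Barnette's bounds to manifolds and pseudomanifolds. The algebraic $g$-conjecture, proved by Adiprasito \cite{Adiprasito} and by Papadakis and Petrotou \cite{PP}, says that every sphere has the Lefschetz property when its coordinates are generic.

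A complex is \emph{$\Z_2$-symmetric}, or centrally symmetric, if it has a simplicial involution $v\mapsto v^*$ which fixes no non-empty face. Stanley \cite{Stanley87} applied the Lefschetz property to the coordinates of a centrally symmetric simplicial polytope to obtain
\begin{equation}\label{eq:stanley}
g_r\geq \binom dr-\binom d{r-1}\qquad (1\leq r\leq d/2).
\end{equation}
These inequalities imply the symmetric analogue of Barnette's theorem,
\begin{equation}\label{eq:phi}
f_j\geq \phi_j(n,k):=
\begin{cases}
2^{j+1}\binom{d}{j+1}+(n-2d)\binom dj & \text{if } 1\leq j<k,\\[2pt]
2^d+k(n-2d) & \text{if } j=k.
\end{cases}
\end{equation}
Equality holds in (\ref{eq:phi}) for the \emph{symmetrically stacked spheres}, which arise from the boundary of the crosspolytope by repeated stellar subdivision of pairs of opposite facets.

Klee, Nevo, Novik and Zheng \cite{KNNZ} proposed to extend the case $r=2$ of (\ref{eq:stanley}) to spheres by using coordinates which are generic subject to $p(v^*)=-p(v)$. Cruickshank, Jackson and Tanigawa \cite{CJT2} carried this out. Building on work of Fogelsanger \cite{Fogelsanger}, they proved that such realisations are infinitesimally rigid for all $\Z_2$-symmetric simplicial circuits, a class which includes the $\Z_2$-symmetric pseudomanifolds. Their theorem concerns only the $1$-skeleton and leaves two questions about faces of higher dimension.

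The first question is whether a generic symmetric realisation of a sphere has the Lefschetz property for all $r$. This is the centrally symmetric version of the algebraic $g$-conjecture, and it would give (\ref{eq:stanley}) for all $\Z_2$-symmetric spheres. (See \cite{JM} for a discussion of Lefschetz problems for these spheres.) We show that the answer is no. Whenever
\begin{equation}\label{eq:range}
\frac{5d+14}{12}\leq r\leq \frac{d+1}{2},
\end{equation}
we construct a $\Z_2$-symmetric PL $k$-sphere such that, for every choice of symmetric coordinates over every field, no linear form gives an injection $A_{r-1}\to A_r$ (Theorem \ref{thm:main_flex}). The first case is $(k,r)=(8,5)$, and the first case in the range of (\ref{eq:stanley}) is $(k,r)=(13,7)$. The hard Lefschetz property fails in degree four for every $k\geq 8$. The obstruction comes from an eight-vertex torus whose triangles can be properly two-coloured and which still embeds in $\R^4$ after each of its vertices has been doubled.

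The second question is whether (\ref{eq:phi}) holds without convexity. It was conjectured for all $\Z_2$-symmetric simplicial circuits in \cite[Section 7.5]{CJT2}, where it is pointed out that the classical reduction to the case $j=1$ is unavailable because links do not inherit the symmetry. We prove (\ref{eq:phi}) for all $\Z_2$-symmetric spheres, and more generally for every $\Z_2$-symmetric simplicial circuit which is \emph{essential}, meaning that its quotient represents the non-zero mod $2$ homology class of real projective space (Theorem \ref{thm:main_lbt}). Some such hypothesis is needed, since the conjecture is false for certain sphere bundles over the circle when $k\geq5$. We also prove Barnette's bounds for arbitrary simplicial circuits, as conjectured in \cite[Conjecture 8.3]{CJT1}.

Our proof of (\ref{eq:phi}) adapts the characteristic two method of Papadakis and Petrotou \cite{PP}, in the form developed for cycles in \cite{APP,KX}. That method relies on distinct vertices having independent coordinates, whereas symmetric coordinates in characteristic two do not distinguish $v$ from $v^*$. We overcome this by writing each parameter as $z_i+z_i^*$ for a generic linear form $z_i$, and using the product $z_1\cdots z_{d-2}$ in place of a power of a Lefschetz element. This gives a Lefschetz theorem in degree one, which is enough for (\ref{eq:phi}). We neither prove nor disprove the numerical inequalities (\ref{eq:stanley}) for spheres when $r\geq 3$.

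Section \ref{sec:prelim} describes higher rigidity under symmetry and lists the results from PL topology that we use. Section \ref{sec:cycles} reviews the algebra associated with a simplicial cycle and relates it to face numbers. We construct the spheres without the Lefschetz property in Section \ref{sec:flex}. The degree one Lefschetz theorem is proved in Section \ref{sec:sym} and applied to lower bounds in Section \ref{sec:lbt}. Section \ref{sec:closing} discusses some remaining problems.

\section{Preliminaries on Rigidity and Symmetry}\label{sec:prelim}

We write $V(\cS)$ for the vertex set of a complex $\cS$, and $\cS\star\cT$ for the join of two complexes. The boundary complex of the $(k+1)$-dimensional crosspolytope is denoted by $\cB_k$. A \emph{PL sphere} or \emph{PL ball} is a simplicial complex which is piecewise linearly homeomorphic to the boundary of a simplex or to a simplex, respectively.

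\subsection{Higher rigidity}

Let $\cS$ be a pure $k$-dimensional complex and $\K$ be a field. The \emph{face ring} $R=\K[\cS]$ is the quotient of $\K[x_v:v\in V(\cS)]$ by the monomials whose support is not a face. We put $x_F=\prod_{v\in F}x_v$. A map $p:V(\cS)\to\K^d$ determines the sequence $\Theta=(\theta_1,\dots,\theta_d)$ of linear forms
\[
\theta_i=\sum_{v}p_i(v)x_v .
\]
It is a \emph{linear system of parameters}, or l.s.o.p., if the vectors $p(v)$, $v\in F$, are linearly independent for every facet $F$. If $\cS$ is a sphere and $\Theta$ is an l.s.o.p., then the \emph{Artinian reduction} $A=R/\Theta R$ has $\dim A_i=h_i$, and multiplication
\begin{equation}\label{eq:duality}
A_i\times A_{d-i}\to A_d\cong \K
\end{equation}
is a perfect pairing; see \cite[Chapter II]{StanleyBook}.

Suppose that $\cS$ is a sphere, $\K=\R$ and $\ell=\sum_v x_v$. The dual of $(R/(\Theta,\ell))_r$ is the space of \emph{affine $r$-stresses} of the realisation $(\cS,p)$; see \cite{Lee}. It has dimension at least $g_r$, and we say that $(\cS,p)$ is \emph{$r$-rigid} if equality holds. When $\Theta$ is an l.s.o.p., this means that $\ell:A_{r-1}\to A_r$ is injective. If in addition $p(V(\cS))$ affinely spans $\R^d$, then $2$-rigidity is the usual infinitesimal rigidity of the $1$-skeleton.

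\subsection{Higher rigidity under symmetry}

Let $(\cS,*)$ be $\Z_2$-symmetric. The involution acts $\K$-linearly on $R$ by $x_v^*=x_{v^*}$, and we put $R^{\pm}=\{f\in R:f^*=\pm f\}$. No face contains both $v$ and $v^*$, so
\begin{equation}\label{eq:nonadj}
x_vx_{v^*}=0\qquad(v\in V(\cS)).
\end{equation}
The condition $p(v^*)=-p(v)$ says that $\Theta\subset R_1^-$. For a sphere and a real l.s.o.p.\ of this kind, Stanley \cite{Stanley87} showed that $\dim A_i^-=\frac12\left(h_i-\binom di\right)$. Hence (\ref{eq:stanley}) holds as soon as some $\ell\in R_1^+$ gives an injection $A_{r-1}^-\to A_r^-$.

Following \cite{CJT2}, if $\Gamma=\{1,\gamma\}$ is a point group of $\R^d$, then we call a realisation \emph{$\Gamma$-symmetric} when $p(v^*)=\gamma p(v)$ for all $v$.

\subsection{Embeddings in spheres}

We will use the following three results.

\begin{theorem}[Gugenheim \cite{Gugenheim}]\label{thm:unknot}
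Let $e,e'$ be PL embeddings of a compact polyhedron $X$ in $S^q$, where $q\geq 2\dim X+2$. Then $e'=\psi\circ e$ for some PL homeomorphism $\psi$ of $S^q$.
\end{theorem}

\begin{theorem}[Adiprasito and Pat\'akov\'a \cite{AP}]\label{thm:fary}
A finite simplicial complex which has a PL embedding in $S^k$ is a subcomplex of some PL $k$-sphere.
\end{theorem}

\begin{theorem}[Novik and Zheng \cite{NZ1}]\label{thm:neighbourly}
For all $q\geq 2$ and $N\geq q+1$, there is a $\Z_2$-symmetric PL $q$-sphere with $2N$ vertices in which every set of at most $\lceil q/2\rceil$ vertices containing no pair $v,v^*$ is a face.
\end{theorem}

\section{Background on Simplicial Cycles}\label{sec:cycles}

We identify a pure complex with its set of facets, and do not allow repeated facets. A \emph{simplicial $k$-cycle} is a pure $k$-dimensional complex in which each $(k-1)$-face lies in an even number of facets. A minimal non-empty simplicial $k$-cycle is a \emph{simplicial $k$-circuit}.

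In this section $\cS$ is a non-empty simplicial $k$-cycle with $n$ vertices, $k\geq2$, $\K$ is an infinite field of characteristic two, and $R=\K[\cS]$. We fix $p:V(\cS)\to\K^d$ such that $[F]:=\det(p(v):v\in F)$ is non-zero for every facet $F$.

\subsection{The algebra of a cycle}

The following construction goes back to Brion \cite{Brion}; see \cite{APP,KX} for its use with cycles. Let $P=\K[t_1,\dots,t_d]$ act on $R$ through $t_i\mapsto\theta_i$, and put $t=(t_1,\dots,t_d)$. For a facet $F$, define linear forms $x_{v,F}\in P$ by $t=\sum_{v\in F}x_{v,F}\,p(v)$. Let $\rho_F:R\to P$ be the homomorphism which sends $x_v$ to $x_{v,F}$ if $v\in F$ and to zero otherwise. Then $\rho_F(\theta_i)=t_i$, so $\rho_F$ is $P$-linear. The maps $\rho_F$ have no common kernel, since every face lies in a facet. Put
\begin{equation}\label{eq:pi}
\pi(f)=\sum_{F\in\cS}\frac{\rho_F(f)}{[F]\prod_{v\in F}x_{v,F}} .
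\end{equation}

\begin{lemma}\label{lem:poly}
We have $\pi(f)\in P$ for all $f\in R$.
\end{lemma}
\begin{proof}
The term for $F$ has at most simple poles, which lie along the distinct hyperplanes spanned by $p(\tau)$ for the $(k-1)$-faces $\tau$ of $F$. Fix a $(k-1)$-face $\tau$ and let $W$ be its hyperplane. If $F=\tau+v$, then
\begin{equation}\label{eq:cramer}
[F]\,x_{v,F}=\det(p(\tau),t),
\end{equation}
and the restrictions to $W$ of $\rho_F(f)$ and of the $x_{w,F}$, $w\in\tau$, do not depend on $v$. An even number of facets contain $\tau$, so the sum of their terms has no pole along $W$. Hence $\pi(f)$ has no poles.
\end{proof}

Thus $\pi:R\to P$ is $P$-linear and lowers degrees by $d$. Its restriction $\vol:R_d\to\K$ vanishes on $\Theta R_{d-1}$, and $\vol(x_F)=1/[F]$ for each facet $F$. Let $H=\bigoplus_{i=0}^dH_i$ be the graded algebra with
\[
H_i=R_i/\{f\in R_i:\vol(fR_{d-i})=0\}.
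\]
Then each $\theta_i$ is zero in $H$, the pairing $H_i\times H_{d-i}\to\K$ given by $\vol$ is perfect, and $\dim H_0=\dim H_d=1$. If $\cS$ is a sphere, then $H=A$ by (\ref{eq:duality}).

\begin{lemma}\label{lem:H1}
If $\cS$ is a simplicial circuit, then the kernel of $R_1\to H_1$ is spanned by $\theta_1,\dots,\theta_d$. In particular $\dim H_1=n-d$.
\end{lemma}
\begin{proof}
Let $u$ lie in the kernel. For each $(k-1)$-face $\tau$, (\ref{eq:pi}) and (\ref{eq:cramer}) give
\[
\sum_{F\supset\tau}\rho_F(u)=\vol(ux_\tau)\det(p(\tau),t)=0 .
\]
So, for each $i$, the coefficients of $t_i$ in the forms $\rho_F(u)$ define a $k$-cycle with values in $\K$. The cycle space of a circuit is one-dimensional over $\Z_2$, and hence also over $\K$. Therefore $\rho_F(u)=\sum_ic_it_i$ with $c_i$ independent of $F$, and $u=\sum_ic_i\theta_i$.
\end{proof}

For a monomial $M$, let $\sqrt M$ be the monomial whose square is $M$ if there is one, and zero otherwise. This extends to an additive map on $\Z_2[\cS]$. The next lemma is the Parseval--Rayleigh identity; see \cite{Katz} for an account, and \cite{AKOPP} for its interpretation through the Frobenius map. We include a proof since our coordinates will not be generic.

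\begin{lemma}\label{lem:parseval}
Let $f\in R_1$ and let $M$ be a monomial of degree $d-2$. Then
\[
\vol(f^2M)=\sum_{w_1,\dots,w_d\in V(\cS)}p_1(w_1)\cdots p_d(w_d)\,\vol\big(f\sqrt{Mx_{w_1}\cdots x_{w_d}}\big)^2 .
\]
\end{lemma}
\begin{proof}
We may enlarge $\K$ so that it is perfect, and extend $\sqrt{\ \cdot\ }$ additively to $R$ by taking square roots of coefficients. We use the Cartier operator $C$ on rational $d$-forms on $\K^d$; see \cite[Section 1.3]{BK}. It is additive and, for every basis $y_1,\dots,y_d$ of $P_1$, every monomial $Y$ in this basis and every $c\in\K$, it satisfies
\[
C\Big(cY\,\frac{\dd y_1\wedge\dots\wedge \dd y_d}{y_1\cdots y_d}\Big)=c^{1/2}\sqrt Y\,\frac{\dd y_1\wedge\dots\wedge \dd y_d}{y_1\cdots y_d}.
\]
Put $\dd t=\dd t_1\wedge\dots\wedge\dd t_d$. Since $\dd t/[F]=\bigwedge_{v\in F}\dd x_{v,F}$, applying $C$ to each term of (\ref{eq:pi}) gives $C(\pi(g)\,\dd t)=\pi(\sqrt g)\,\dd t$ for all $g\in R$. Take $g=f^2M\theta_1\cdots\theta_d$. Then $\pi(g)=\vol(f^2M)\,t_1\cdots t_d$, and we obtain
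\[
\vol(f^2M)^{1/2}=\vol\big(f\sqrt{M\theta_1\cdots\theta_d}\big).
\]
The lemma follows on expanding the $\theta_i$ and squaring.
\end{proof}

\subsection{Face numbers}

The face numbers of a cycle are not determined by $H$, but we will show that they are bounded below by it. Call a subspace $U\subseteq P_1$ \emph{$j$-general} if, for every face $\sigma$ with at most $j$ vertices, evaluation at the points $p(v)$, $v\in\sigma$, maps $U$ onto $\K^\sigma$. The space $P_1$ is $j$-general for all $j$. The $j$-general subspaces of dimension $j\leq d$ form a dense open subset of the Grassmannian. We first recall a standard fact.

\begin{lemma}\label{lem:span}
If $U$ is $j$-general, then $(R/UR)_{j+1}$ is spanned by the monomials $x_\sigma$ of the $j$-faces $\sigma$. In particular these monomials span $H_{j+1}$.
\end{lemma}
\begin{proof}
Let $M$ be a non-zero monomial of degree $j+1$ which is divisible by some $x_v^2$. Its support $\sigma$ has at most $j$ vertices. So some element of $U$ acts on $R$ as a linear form $\theta$ with coefficient $1$ at $v$ and $0$ on $\sigma-v$. Then $M-\theta M/x_v$ is a combination of monomials with larger support, and we can repeat the argument.
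\end{proof}

\begin{lemma}\label{lem:faces}
For $1\leq j\leq k$ we have
\begin{equation}\label{eq:faces}
f_j(\cS)\geq\sum_{i=0}^{j+1}\binom{d-i}{j+1-i}\dim H_i .
\end{equation}
If equality holds for some $j$, then it holds for $j=1$.
\end{lemma}
\begin{proof}
Choose homogeneous elements $e_a,e_a'\in R$ whose images are dual bases of $H$. Let $L$ be the graded free $P$-module with one generator of degree $\deg e_a$ for each $a$. The map $\Psi:R\to L$ given by $\Psi(f)=(\pi(fe_a'))_a$ is $P$-linear and preserves degrees. Modulo $P_1L$, it sends the $e_a$ to the generators of $L$. Hence $\Psi$ is surjective, and $R\cong L\oplus N$ as graded $P$-modules, where $N=\ker\Psi$.

Let $U$ be a $j$-general subspace of dimension $j$. Lemma \ref{lem:span} gives
\begin{equation}\label{eq:LN}
f_j(\cS)\geq \dim(L/UL)_{j+1}+\dim(N/UN)_{j+1}.
\end{equation}
Since $P/UP$ is a polynomial ring in $d-j$ variables, the first term is the right hand side of (\ref{eq:faces}). This proves the inequality.

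Suppose that $N$ contains a non-zero element $w$ of degree two, and choose a facet $F$ with $\rho_F(w)\neq0$. As $j<d$, we can choose $U$ so that, in addition, $\rho_F(w)\notin UP$. The image of $N/UN$ under $\rho_F$ is then an ideal of $P/UP$ which contains a non-zero quadric. Hence $(N/UN)_{j+1}\neq0$, and (\ref{eq:faces}) is strict by (\ref{eq:LN}).

Equality in (\ref{eq:faces}) therefore forces $N_2=0$. Then $N_1=0$ as well, because the maps $\rho_F$ embed $R$ in a free $P$-module. It follows that $f_1=\dim R_2-\dim R_1=\dim L_2-\dim L_1$, which is the right hand side of (\ref{eq:faces}) for $j=1$.
\end{proof}

\section{Symmetric Spheres without the Lefschetz Property}\label{sec:flex}

The \emph{double} $D(\cT)$ of a complex $\cT$ has two vertices $v^+,v^-$ for each $v\in V(\cT)$. Its faces are obtained from the faces of $\cT$ by choosing a sign for each vertex. It is $\Z_2$-symmetric under the involution which changes all signs. This complex is called the octahedralisation of $\cT$ in \cite{ADOS}, where obstructions to embedding it are studied, and stresses supported on such complexes appear in \cite{NZ2}. We will find a double which carries a stress in every symmetric realisation, and then place it in a symmetric sphere of small dimension.

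\subsection{The double of a torus}

Let $\cM$ be the torus with vertex set $\Z_8$ and the sixteen triangles
\[
\{i,i+1,i+3\},\qquad\{i,i+2,i+3\}\qquad(i\in\Z_8).
\]
Put $\varepsilon(F)=1$ for triangles of the first kind and $\varepsilon(F)=-1$ for those of the second. Each triangle has one edge of each of the lengths $1,2,3$. Hence every edge lies in exactly one triangle of each kind.

For any field $\K$, let $Q$ be the quotient of the face ring of $\cM$, written in variables $y_v$, by the squares of all the variables. The following lemma is an instance of an observation of Dao and Nair \cite{DN} on pseudomanifolds with bipartite dual graphs.

\begin{lemma}\label{lem:torus_stress}
For every $\lambda\in Q_1$ we have $(Q/\lambda Q)_3\neq0$.
\end{lemma}
\begin{proof}
The monomials of the edges and of the triangles are bases of $Q_2$ and $Q_3$. Let $\lambda=\sum_vc_vy_v$. If no $c_v$ is zero, then the functional $y_F\mapsto\varepsilon(F)/\prod_{v\in F}c_v$ vanishes on $\lambda y_e$ for every edge $e$, so $\lambda:Q_2\to Q_3$ is not surjective. This remains true over the algebraic closure of $\K$. The $16\times16$ minors of this map are polynomials in the $c_v$, so they vanish identically.
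\end{proof}

\begin{lemma}\label{lem:torus_embed}
The complex $D(\cM)$ has a PL embedding in $S^4$.
\end{lemma}
\begin{proof}
Let $\widetilde\cM$ be the complex defined in the same way as $\cM$ on the vertex set $\Z$. Then $D(\cM)$ is the quotient of $D(\widetilde\cM)$ by translation through $8$. We identify a point of $D(\widetilde\cM)$ with a real vector $w=(w_i)_{i\in\Z}$ whose support is a face of $\widetilde\cM$ and which has $\sum_i|w_i|=1$, the sign of $w_i$ recording the choice of $i^+$ or $i^-$. Index the standard basis vectors $e_i$ of $\R^4$ by the integers modulo $4$, and put
\[
\Phi(w)=\Big(\sum_i i\,|w_i|,\ \sum_iw_ie_i\Big).
\]
The support of $w$ lies in a set of four consecutive integers, and these are distinct modulo $4$. So $\Phi$ takes values in $\R\times|\cB_3|$. It is linear on each simplex.

Suppose that $\Phi(w)=\Phi(w')$, where $w$ and $w'$ are supported on $\{a,\dots,a+3\}$ and $\{a',\dots,a'+3\}$ with $a\leq a'$. For $c\in\Z_4$, let $i_c\leq i_c'$ be the representatives of $c$ in these two sets. The second coordinate of $\Phi$ gives $w_{i_c}=w'_{i'_c}$ for all $c$. The first then gives $\sum_c(i_c'-i_c)|w_{i_c}|=0$. Hence $i_c=i'_c$ whenever $w_{i_c}\neq0$, and so $w=w'$.

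Thus $\Phi$ is injective. Translating $w$ through $8$ adds $(8,0)$ to $\Phi(w)$, so $\Phi$ induces a PL embedding of $D(\cM)$ in $(\R/8\Z)\times|\cB_3|$. Its second coordinate lies in the $2$-skeleton of $\cB_3$, and hence in the $3$-ball $B^3$ obtained by deleting one open facet. Finally, $S^1\times B^3$ is the product of an annulus and a square, so it has a PL embedding in $\R^2\times\R^2$.
\end{proof}

\subsection{Completion to a symmetric sphere}

The embedding in Lemma \ref{lem:torus_embed} does not respect the antipodal map of $S^4$. We repair this by taking a join with a second complex, which we then place in an open hemisphere.

\begin{lemma}\label{lem:complete}
Let $\cX$ be a non-empty $\Z_2$-symmetric complex which has a PL embedding, not necessarily symmetric, in $S^{u-1}$. Let $\cY$ be a complex of dimension $m-1\geq0$. Suppose that $d=u+2m\geq2\dim\cX+4$. Then $\cX\star\cY$ is a subcomplex of a $\Z_2$-symmetric PL $(d-1)$-sphere whose involution extends that of $\cX$ and satisfies $V(\cY)^*\cap V(\cY)=\emptyset$.
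\end{lemma}
\begin{proof}
By Theorem \ref{thm:neighbourly}, $\cX$ is an invariant subcomplex of a $\Z_2$-symmetric PL $(d-2)$-sphere $\cE$. We take $\cE$ to be disjoint from $\cY$.

\begin{claim}\label{clm:ball}
There is a PL $(d-1)$-ball $\cU$ which contains $\cX\star\cY$, has boundary $\cE$, and in which $\cE$ is an induced subcomplex.
\end{claim}
\begin{proof}[Proof of claim.]
By general position, $\cY$ embeds linearly in the interior of a $(2m-1)$-simplex $\sigma$. Taking joins gives a PL embedding of $\cX\star\cY$ in the $(d-1)$-ball $B=S^{u-1}\star\sigma$. The image meets $\partial B=S^{u-1}\star\partial\sigma$ precisely in $\cX$. We now have two PL embeddings of $\cX$ in a $(d-2)$-sphere, one in $\partial B$ and one in $\cE$. Since $d-2\geq2\dim\cX+2$, Theorem \ref{thm:unknot} gives a PL homeomorphism from $\partial B$ to $\cE$ which is the identity on $\cX$. Use it to attach the cone $o\star\cE$ to $B$, where $o$ is a new vertex. This gives a PL embedding of the complex
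\[
(\cX\star\cY)\cup(o\star\cE)
\]
in $S^{d-1}$. By Theorem \ref{thm:fary}, this complex is contained in a PL $(d-1)$-sphere. The link of $o$ in that sphere is a $(d-2)$-sphere containing $\cE$, so it equals $\cE$. Deleting $o$ leaves a PL ball with boundary $\cE$ which contains $\cX\star\cY$.

Suppose that this ball has a face $F\subseteq V(\cE)$ which is not a face of $\cE$. Then $F$ is not a face of $\cX\star\cY$ either, so the stellar subdivision at $F$ changes neither of these subcomplexes. It removes $F$ and creates no new face with all its vertices in $V(\cE)$. After finitely many such subdivisions, $\cE$ is induced.
\end{proof}

Let $\cU^*$ be the copy of $\cU$ in which each boundary vertex $v$ is renamed $v^*$ and each interior vertex $v$ is replaced by a new vertex $v^*$. Since $\cE$ is induced and invariant, $\cU\cap\cU^*=\cE$. Hence $\cU\cup\cU^*$ is a PL sphere with a simplicial involution. A non-empty face fixed by the involution would lie in $\cE$, which is impossible. The vertices of $\cY$ are interior vertices of $\cU$, so $V(\cY)^*\cap V(\cY)=\emptyset$.
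\end{proof}

\subsection{Main non-rigidity theorem}

\begin{theorem}\label{thm:main_flex}
Let $k$ and $r$ be positive integers such that $(5d+14)/12\leq r\leq(d+1)/2$, where $d=k+1$. Then there is a $\Z_2$-symmetric PL $k$-sphere $\cS$ with the following property. Let $\K$ be any field, let $\Theta$ be an l.s.o.p.\ for $R=\K[\cS]$ which is contained in $R_1^-$ or in $R_1^+$, and put $A=R/\Theta R$. Then:
\begin{enumerate}
\item[(a)] the map $\ell:A_{r-1}\to A_r$ has a non-zero kernel for every $\ell\in R_1$;
\item[(b)] if $\K$ does not have characteristic two and $\ell\in R_1^+$, then this kernel contains non-zero elements of both $A^+_{r-1}$ and $A^-_{r-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $a=d+2-2r$ and $m=r-1-2a$. Then
\[
d=5a+2m\qquad\text{and}\qquad 3a+m=d+1-r .
\]
The hypothesis on $r$ says that $a\geq1$ and $d\geq6a+2$. In particular $m\geq2$.

Let $\cX$ be the join of $a$ copies of $D(\cM)$. It has dimension $3a-1$ and, by Lemma \ref{lem:torus_embed}, it has a PL embedding in $S^{5a-1}$. Let $\cY$ be the complex whose facets are all $m$-subsets of a set of $d+2$ vertices. Lemma \ref{lem:complete} gives a $\Z_2$-symmetric PL $k$-sphere $\cS$ containing $\cX\star\cY$.

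Fix $\K$, $\Theta$ and $\ell$. The restrictions of the $d+1$ forms $\theta_1,\dots,\theta_d,\ell$ to the $d+2$ variables indexed by $V(\cY)$ have a common zero $(\beta_w)_{w\in V(\cY)}\neq0$. Consider the surjections
\begin{equation}\label{eq:surj}
R\longrightarrow\K[\cX\star\cY]=\K[D(\cM)]^{\otimes a}\otimes\K[\cY]\longrightarrow Q^{\otimes a}\otimes\K[y]/(y^{m+1}).
\end{equation}
The second map sends $x_w$ to $\beta_wy$ for $w\in V(\cY)$. In each copy of $D(\cM)$ it sends $x_{v^+}$ to $y_v$, and it sends $x_{v^-}$ to $y_v$ if $\Theta\subset R_1^-$ and to $-y_v$ if $\Theta\subset R_1^+$. It is well defined because $y_v^2=0$ in $Q$ and every non-face of $\cY$ has at least $m+1$ vertices.

By the choice of the signs and of $\beta$, the composite (\ref{eq:surj}) sends each $\theta_i$ to zero. It sends $\ell$ to $\lambda_1+\dots+\lambda_a$, where $\lambda_i$ is a linear form in the $i$-th copy of $Q$. Hence $A/\ell A$ maps onto
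\begin{equation}\label{eq:quotient}
Q/\lambda_1Q\otimes\dots\otimes Q/\lambda_aQ\otimes\K[y]/(y^{m+1}).
\end{equation}
By Lemma \ref{lem:torus_stress}, this algebra is non-zero in degree $3a+m=d+1-r$. So $(A/\ell A)_{d+1-r}\neq0$. Under the pairing (\ref{eq:duality}), this space is dual to the kernel of $\ell:A_{r-1}\to A_r$. This proves (a).

For (b), let $\omega$ be a non-zero functional on $(A/\ell A)_{d+1-r}$ which factors through (\ref{eq:quotient}), and choose a monomial $M$ with $\omega(M)\neq0$. Since $Q^{\otimes a}$ vanishes above degree $3a$, the monomial $M$ involves a vertex of $\cY$. Then $M^*$ involves a vertex outside $\cX\star\cY$, and so $\omega(M^*)=0$. Thus the involution does not act as a scalar on $(A/\ell A)_{d+1-r}$. It acts as a scalar on $A_d$, so by duality it does not act as a scalar on the kernel in (a). Both of its eigenspaces in this kernel are therefore non-zero.
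\end{proof}

The range (\ref{eq:range}) contains an integer precisely when $k=8$, $k=10$ or $k\geq12$. The next corollary shows that the rigidity theorem of \cite{CJT2} does not extend to all higher skeleta.

\begin{corollary}\label{cor:flex}
Let $\cS$ and $r$ be as in Theorem \ref{thm:main_flex}, and let $\Gamma$ be generated by the point inversion or by a hyperplane reflection of $\R^{k+1}$. Then no $\Gamma$-symmetric realisation of $\cS$ is $r$-rigid.
\end{corollary}
\begin{proof}
Among $\Gamma$-symmetric realisations, the generic ones have the smallest stress spaces, so we may assume that $p$ is generic. For the point inversion, $\Theta$ is an l.s.o.p.\ in $R_1^-$ and we apply Theorem \ref{thm:main_flex}(a) with $\ell=\sum_vx_v$. For the reflection in the last coordinate, $\theta_1,\dots,\theta_{d-1},\sum_vx_v$ is an l.s.o.p.\ in $R_1^+$ and we take $\ell=\theta_d$. In both cases the space of affine $r$-stresses has dimension greater than $g_r$.
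\end{proof}

The \emph{hard Lefschetz property} asks that $\ell^{d-2i}:A_i\to A_{d-i}$ be bijective for all $i\leq d/2$. It already fails in a fixed degree.

\begin{theorem}\label{thm:hard}
For every $k\geq8$ there is a $\Z_2$-symmetric PL $k$-sphere such that, for all $\K$ and $\Theta$ as in Theorem \ref{thm:main_flex} and all $\ell\in R_1$, the map $\ell^{d-8}:A_4\to A_{d-4}$ is not bijective.
\end{theorem}
\begin{proof}
Let $\cY$ be the complete graph on $d+2$ vertices. Lemma \ref{lem:complete} gives a $\Z_2$-symmetric PL $8$-sphere containing $D(\cM)\star\cY$. Suspend it $c=k-8$ times, letting the involution exchange each pair of new vertices. As in the proof of Theorem \ref{thm:main_flex}, there is a $\lambda\in Q_1$ and a surjection from $A$ to
\[
Q/\lambda Q\otimes\K[u_1,\dots,u_c]/(u_1^2,\dots,u_c^2)\otimes\K[y]/(y^3)
\]
which sends $\ell$ to a linear form in $u_1,\dots,u_c$. Thus $\ell^{d-8}=\ell^{c+1}$ is sent to zero. The target is non-zero in degree $c+5=d-4$, so $\ell^{d-8}A_4\neq A_{d-4}$.
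\end{proof}

\section{$\Z_2$-Symmetric Simplicial Cycles}\label{sec:sym}

Let $(\cS,*)$ be a non-empty $\Z_2$-symmetric simplicial $k$-cycle with $n$ vertices, where $k\geq2$. Let $\K$ be the field of rational functions over $\Z_2$ in indeterminates $b_{i,v}$, for $1\leq i\leq d$ and $v\in V(\cS)$. Put
\[
s_v=x_v+x_{v^*},\qquad z_i=\sum_vb_{i,v}x_v,\qquad\theta_i=z_i+z_i^*=\sum_vb_{i,v}s_v .
\]
The corresponding coordinates are $p_i(v)=b_{i,v}+b_{i,v^*}$. The vertices of a facet $F$ lie in distinct orbits, so $[F]\neq0$ and the results of Section \ref{sec:cycles} apply.

Since $p(v^*)=p(v)$, we have $\vol(f^*)=\vol(f)$, and the involution acts on $H$. Let
\[
I=\{f\in H:f^*=f\}\qquad\text{and}\qquad T=\{f+f^*:f\in H\}\subseteq I .
\]
Then $I$ is a subalgebra of $H$, and $T$ is an ideal of $I$ on whose degree $d$ part $\vol$ vanishes. Each $z_i$ lies in $I$, since $\theta_i=0$ in $H$. Also, if $f=\sum_vc_vx_v$, then (\ref{eq:nonadj}) gives
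\begin{equation}\label{eq:norm}
ff^*=\sum_{\{v,w\},\,v\neq w}c_vc_w\,(x_vx_{w^*}+x_{v^*}x_w)\in T_2 .
\end{equation}

\subsection{A Lefschetz theorem in degree one}

The space $T$ takes the place of the eigenspace $A^-$ in Stanley's argument.

\begin{theorem}\label{thm:deg1}
Multiplication by $Z=z_1\cdots z_{d-2}$ is injective on $T_1$. Consequently $\dim T_i\geq\dim T_1$ for $1\leq i\leq k$.
\end{theorem}
\begin{proof}
Suppose that $f\in R_1$ and $(f+f^*)Z=0$ in $H$. By (\ref{eq:norm}) we have $\vol(ff^*Z)=0$, and hence $\vol(f^2Z)=0$. We expand $Z$ into monomials and apply Lemma \ref{lem:parseval}. Since $g\mapsto\vol(f\sqrt g)^2$ is additive, this gives
\begin{equation}\label{eq:expand}
0=\sum_{u,w}\ \prod_{i=1}^{d-2}b_{i,u_i}\prod_{i=1}^db_{i,w_i}\cdot\vol\big(f\sqrt{x_{u_1}\cdots x_{u_{d-2}}\,s_{w_1}\cdots s_{w_d}}\big)^2,
\end{equation}
where $u$ ranges over $V(\cS)^{d-2}$ and $w$ over $V(\cS)^d$.

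The squarefree monomials in the $b_{i,v}$ form a basis of $\K$ over its subfield of squares. Let $\tau=\{v_1,\dots,v_{d-1}\}$ be a $(k-1)$-face. As $v_i\neq v_{i+1}^*$, the monomial
\[
b_{d-1,v_1}\,b_{d,v_{d-1}}\prod_{i=1}^{d-2}b_{i,v_i}\,b_{i,v_{i+1}^*}
\]
is squarefree. We compute its coefficient in (\ref{eq:expand}). The terms which contribute are those with $w_{d-1}=v_1$, $w_d=v_{d-1}$, and $\{u_i,w_i\}=\{v_i,v_{i+1}^*\}$ for $i\leq d-2$. For each such $i$, the two possible values of $x_{u_i}s_{w_i}$ have sum
\[
x_{v_i}s_{v_{i+1}}+x_{v_{i+1}^*}s_{v_i}=x_{v_i}x_{v_{i+1}}+x_{v_i^*}x_{v_{i+1}^*}.
\]
So the coefficient is $\vol(f\sqrt g)^2$, where
\[
g=s_{v_1}s_{v_{d-1}}\prod_{i=1}^{d-2}\big(x_{v_i}x_{v_{i+1}}+x_{v_i^*}x_{v_{i+1}^*}\big).
\]
By (\ref{eq:nonadj}), a term in the expansion of $g$ vanishes unless it makes the same choice, starred or unstarred, all along the path $v_1,\dots,v_{d-1}$. Therefore $g=x_\tau^2+x_{\tau^*}^2$, and
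\[
0=\vol\big(f(x_\tau+x_{\tau^*})\big)=\vol\big((f+f^*)x_\tau\big).
\]
The $x_\tau$ span $H_{d-1}$ by Lemma \ref{lem:span}, so $f+f^*=0$ in $H$. This proves the first statement. It follows that $z_1\cdots z_{i-1}$ maps $T_1$ injectively into $T_i$ for $1\leq i\leq k$.
\end{proof}

\subsection{Essential cycles}

Put $N=n/2$. Then $\cS$ is an invariant subcomplex of $\cB_{N-1}$. The quotient $\cB_{N-1}/{*}$ is a cell decomposition of $\R P^{N-1}$, and its mod $2$ chain complex is the complex of invariant chains of $\cB_{N-1}$. So $\cS$ determines a class in $H_k(\R P^{N-1};\Z_2)\cong\Z_2$. We say that $(\cS,*)$ is \emph{essential} if this class is non-zero. The following lemma is the usual homological proof of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:BU}
If $\cS$ is a simplicial circuit and $\widetilde H_i(\cS;\Z_2)=0$ for all $i<k$, then $(\cS,*)$ is essential. In particular every $\Z_2$-symmetric sphere is essential.
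\end{lemma}
\begin{proof}
The transfer sequence of the double cover, with coefficients in $\Z_2$, contains the exact segments
\[
H_i(\cS/{*})\stackrel{\delta}{\longrightarrow}H_{i-1}(\cS/{*})\longrightarrow H_{i-1}(\cS).
\]
The second map is zero for $1\leq i\leq k$; when $i=1$ this holds because $\cS$ is connected. Hence $\delta^k(\xi)$ is the class of a point for some $\xi\in H_k(\cS/{*})$. By naturality, $\xi$ has non-zero image in $H_k(\R P^{N-1})$. Now $\xi$ corresponds to a non-empty invariant $k$-cycle contained in $\cS$, and this must be $\cS$ itself.
\end{proof}

\begin{lemma}\label{lem:kyfan}
If $(\cS,*)$ is essential, then $\vol(z_1\cdots z_d)=1$.
\end{lemma}
\begin{proof}
Formula (\ref{eq:pi}), with the same coordinates $p$, defines $\vol_\cT$ for every simplicial $k$-cycle $\cT$ in $\cB_{N-1}$. Put $\kappa(\cT)=\vol_\cT(z_1\cdots z_d)$. Then $\kappa$ is additive under symmetric difference, since each term of (\ref{eq:pi}) depends only on its facet. As $z_i^*=z_i+\theta_i$, we also have
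\[
\kappa(\cT^*)=\vol_\cT(z_1^*\cdots z_d^*)=\kappa(\cT).
\]
A copy of $\cB_k$ in $\cB_{N-1}$, spanned by $F\cup F^*$ for some $k$-face $F$, represents the non-zero class of $H_k(\R P^{N-1};\Z_2)$. So $\cS$ is the symmetric difference of $\cB_k$ and cycles of the form $\partial\sigma\triangle\partial\sigma^*$, where $\sigma$ is a $(k+1)$-face of $\cB_{N-1}$. Hence $\kappa(\cS)=\kappa(\cB_k)$.

In the algebra of $\cB_k$ we have $x_{v^*}=x_v$, since the $\theta_i$ span the $s_v$ for $v\in F$. So $x_v^2=0$ by (\ref{eq:nonadj}), and $z_i=\sum_{v\in F}p_i(v)x_v$. Therefore $z_1\cdots z_d=[F]\,x_F$ and $\kappa(\cB_k)=1$.
\end{proof}

\begin{theorem}\label{thm:h}
Let $(\cS,*)$ be an essential $\Z_2$-symmetric simplicial $k$-circuit with $n$ vertices, where $k\geq2$. Then
\[
\dim H_i\geq\binom di+n-2d\qquad(1\leq i\leq k).
\]
\end{theorem}
\begin{proof}
For $J\subseteq\{1,\dots,d\}$, put $z_J=\prod_{a\in J}z_a\in I$. Let $|J|=i$ and $|J'|=d-i$. If $J$ and $J'$ are disjoint, then $\vol(z_Jz_{J'})=1$ by Lemma \ref{lem:kyfan}. Otherwise $z_Jz_{J'}$ has a factor $z_a^2=z_az_a^*$, so it lies in $T$ by (\ref{eq:norm}) and $\vol(z_Jz_{J'})=0$. Since $\vol(T_i\,z_{J'})=0$, the elements $z_J$ with $|J|=i$ are linearly independent in $I_i/T_i$.

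The map $f\mapsto f+f^*$ on $H_i$ has kernel $I_i$ and image $T_i$. Together with Theorem \ref{thm:deg1}, this gives
\[
\dim H_i=\dim(I_i/T_i)+2\dim T_i\geq\binom di+2\dim T_1 .
\]
Finally, the $s_v$ span a subspace of $R_1$ of dimension $n/2$ which contains the $\theta_i$. So $\dim T_1=n/2-d$ by Lemma \ref{lem:H1}.
\end{proof}

\section{The Lower Bound Theorem}\label{sec:lbt}

We will use the elementary identities
\begin{equation}\label{eq:binom}
\sum_{i=0}^{j+1}\binom{d-i}{j+1-i}\binom di=2^{j+1}\binom d{j+1},\qquad
\sum_{i=1}^{\min\{j+1,k\}}\binom{d-i}{j+1-i}=
\begin{cases}\binom dj&\text{if }j<k,\\ k&\text{if }j=k.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main_lbt}
Let $(\cS,*)$ be an essential $\Z_2$-symmetric simplicial $k$-circuit with $n$ vertices, where $k\geq2$. Then $f_j(\cS)\geq\phi_j(n,k)$ for $1\leq j\leq k$. If equality holds for some $j$, then it holds for $j=1$.
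\end{theorem}
\begin{proof}
Substitute the bounds of Theorem \ref{thm:h}, together with $\dim H_0=\dim H_d=1$, into Lemma \ref{lem:faces}. By (\ref{eq:binom}), the result is $f_j(\cS)\geq\phi_j(n,k)$.

Suppose that equality holds for some $j$. Then (\ref{eq:faces}) is an equality for this $j$, and hence for $j=1$. Moreover $\dim H_2=\binom d2+n-2d$, because $\dim H_2$ has a positive coefficient in (\ref{eq:faces}). Thus $f_1(\cS)=\phi_1(n,k)$.
\end{proof}

A sphere is essential by Lemma \ref{lem:BU} and has $\dim H_i=h_i$. So we obtain the following.

\begin{corollary}\label{cor:spheres}
Let $(\cS,*)$ be a $\Z_2$-symmetric $k$-sphere with $n$ vertices, where $k\geq2$. Then $h_i(\cS)\geq\binom di+n-2d$ and $f_j(\cS)\geq\phi_j(n,k)$ for $1\leq i,j\leq k$. \qed
\end{corollary}

The next example shows that Theorem \ref{thm:main_lbt} fails for arbitrary $\Z_2$-symmetric circuits, and even for manifolds. Hence the conjecture in \cite[Section 7.5]{CJT2} is false as stated.

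\begin{example}\label{ex:bundle}
Let $n\geq2d+2$ be even, and let $\cS$ have vertex set $\Z_n$ and facets
\[
\{i,i+1,\dots,i+d\}\setminus\{i+a\}\qquad(i\in\Z_n,\ 1\leq a\leq k).
\]
This is a well-known triangulation of an $S^{k-1}$-bundle over the circle \cite{KL}, so it is a simplicial circuit. Every edge has length at most $d<n/2$, so $i^*=i+n/2$ fixes no non-empty face. We have $f_k(\cS)=kn$, whereas
\[
\phi_k(n,k)=kn+2^{k+1}-2k(k+1).
\]
Hence $f_k(\cS)<\phi_k(n,k)$ for all $k\geq5$.
\end{example}

Lemmas \ref{lem:H1} and \ref{lem:faces} also give the inequality of \cite[Conjecture 8.3]{CJT1}. The injectivity needed here is a case of the Lefschetz theorem for cycles \cite{APP,KX}, and we include the short argument.

\begin{theorem}\label{thm:nonsym}
Let $\cS$ be a simplicial $k$-circuit with $n$ vertices, where $k\geq2$. Then
\[
f_j(\cS)\geq
\begin{cases}
\binom d{j+1}+(n-d)\binom dj&\text{if }1\leq j<k,\\[2pt]
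2+k(n-d)&\text{if }j=k.
\end{cases}
\]
If equality holds for some $j$, then it holds for $j=1$.
\end{theorem}
\begin{proof}
Let the $p_i(v)$ and the $b_{i,v}$ all be independent indeterminates over $\Z_2$, and put $z_i=\sum_vb_{i,v}x_v$. Suppose that $f\in R_1$ and $fz_1\cdots z_{d-2}=0$ in $H$. Then $\vol(f^2z_1\cdots z_{d-2})=0$, and Lemma \ref{lem:parseval} gives
\[
0=\sum_{u,w}\ \prod_{i=1}^{d-2}b_{i,u_i}\prod_{i=1}^dp_i(w_i)\cdot\vol\big(f\sqrt{x_{u_1}\cdots x_{u_{d-2}}\,x_{w_1}\cdots x_{w_d}}\big)^2 .
\]
The products of indeterminates are distinct squarefree monomials, so every term vanishes. For a $(k-1)$-face $\tau=\{v_1,\dots,v_{d-1}\}$, the term with $u=(v_1,\dots,v_{d-2})$ and $w=(v_1,\dots,v_{d-1},v_{d-1})$ gives $\vol(fx_\tau)=0$. So $f=0$ in $H$ by Lemma \ref{lem:span}.

Hence $\dim H_i\geq\dim H_1=n-d$ for $1\leq i\leq k$, by Lemma \ref{lem:H1}. Both statements now follow from Lemma \ref{lem:faces} and (\ref{eq:binom}), as in the proof of Theorem \ref{thm:main_lbt}.
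\end{proof}

The bounds in Theorem \ref{thm:nonsym} are the face numbers of a stacked $k$-sphere. For $k\geq3$, it is shown in \cite{CJT1} that no other simplicial $k$-circuit attains the bound for $j=1$. So, for $k\geq3$, the stacked spheres are the only extremal circuits for every $j$.

\section{Closing Remarks}\label{sec:closing}

\subsection{Stanley's inequalities for spheres}

Theorem \ref{thm:main_flex} rules out Stanley's route to (\ref{eq:stanley}) for spheres, but it does not give a numerical counterexample. Indeed, suppose that $d\geq8a+1$ in its proof, as happens when $(k,r)=(17,9)$. Then we can take $\cE=\cB_{k-1}$ in Lemma \ref{lem:complete}, and the $h$-polynomial of the resulting sphere is
\[
(1+q)^d+2\big(h(\cU,q)-h(\partial\cU,q)\big).
\]
The second summand is symmetric about $d/2$, and it is unimodal because $\partial\cU$ is an induced subcomplex of the ball $\cU$; see \cite{Athanasiadis}. So these spheres satisfy all of (\ref{eq:stanley}), although none of their symmetric Artinian reductions has the Lefschetz property.

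\subsection{The smallest failures}

We do not know whether there is a $\Z_2$-symmetric sphere of dimension less than eight for which the symmetric hard Lefschetz property fails over $\R$. Nor do we know the best constant in place of $5/12$ in (\ref{eq:range}). Lemma \ref{lem:complete} suggests the following problem, whose solution could lower this constant. Among the $j$-dimensional pseudomanifolds $\cT$ with bipartite dual graph, what is the least dimension of a sphere in which $D(\cT)$ can be embedded?

\subsection{Equality and inessential circuits}

Theorem \ref{thm:main_lbt} reduces the characterisation of equality in (\ref{eq:phi}) to the case $j=1$. That case is the subject of \cite[Conjecture 8.1]{KNNZ} and is not treated here. Example \ref{ex:bundle} shows that inessential circuits need a different bound, and it would be interesting to know whether these sphere bundles minimise the face numbers among them.

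\end{document}
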